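# A short proof of the equivalence of two problems of asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saroglou proved that the convex bodies minimizing the relative volume of their largest centrally symmetric subset are exactly those maximizing the relative volume of their Blaschke body. We give a one-page proof of this theorem, including his description of the largest symmetric subset of an extremal body. We erode the body by a multiple of its Blaschke body, choose a large symmetric subset of what remains, and add the same multiple back. The argument also gives a stability estimate that does not depend on the dimension.

## 1. Introduction

Throughout, $n\ge2$, a *convex body* is a compact convex subset of $\mathbb R^n$ with nonempty interior, and $|\cdot|$ denotes volume. *Symmetric* means centrally symmetric about some point.

The *Blaschke body* $\nabla K$ of a convex body $K$ is the origin-symmetric convex body whose surface area measure is $S_{\nabla K}=\frac12(S_K+S_{-K})$. It exists and is unique by Minkowski's theorem. Put

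$$
m(K)=\max\Big\{\frac{|C|}{|K|}: C\subseteq K\text{ a symmetric convex body}\Big\},
\qquad b(K)=\frac{|\nabla K|}{|K|},
$$

and let $m_n=\inf_K m(K)$ and $M_n=\sup_K b(K)$.

A subset of $K$ that is symmetric about $x/2$ lies in the symmetric set $K\cap(x-K)$. Hence $m(K)|K|=\max_x|K\cap(x-K)|$. The function being maximized is continuous, is supported in $2K$, and has integral $|K|^2$. So the maximum exists and $m_n\ge 2^{-n}$, as Stein [9] observed.

### Previous results

In the plane, triangles minimize $m$ (Besicovitch [1]). The simplex has been conjectured to minimize $m$ and to maximize $b$ in every dimension [2, 3]. Böröczky, Bárány, Makai and Pach [2] proved that $m_nM_n^{n-1}\le1$, and that if the simplex minimizes $m$, then it maximizes $b$. Saroglou proved that the two problems are equivalent.

**Theorem 1** (Saroglou [7, Theorems 1.3 and 1.4, Corollary 1.5]).

1. *$m_nM_n^{\,n-1}=1$.*
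2. *A convex body $K$ satisfies $m(K)=m_n$ if and only if $b(K)=M_n$.*
3. *If $K$ is such a body, positioned so that $|K\cap-K|=m(K)|K|$, then*
$$K\cap -K=m_n^{1/(n-1)}\,\nabla K .$$

The only previous proof I know is the one in [7]. It deforms a minimizer outward through the Wulff shapes of $h_K+tf$, for continuous test functions $f\ge0$. Besides the inequality of [2], it uses:

- Aleksandrov's variational lemma;
- the Fáry–Rédei uniqueness theorem [3] and the continuity of the optimal centre;
- a variational estimate for the intersection of two moving bodies;
- a localization argument showing that $h_K=h_{K\cap-K}$ holds $S_K$-almost everywhere;
- a comparison, in two cases, of the measures $S_{K\cap-K}$ and $m_nS_{\nabla K}$.

### What is new

We prove all of Theorem 1 without any of these five ingredients. The new step is inequality (5) below, which comes from one inclusion and one application of the Brunn–Minkowski inequality. Since (5) holds for every convex body, it also gives a quantitative form of the equivalence.

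**Theorem 2.** *Let $\varepsilon\ge0$. If $m(K)\le(1+\varepsilon)\,m_n$, then $b(K)\ge(1-2\sqrt\varepsilon\,)\,M_n$.*

### Standard facts

Write $h_L(u)=\max_{y\in L}\langle y,u\rangle$. The first mixed volume of two convex bodies is

$$V(K,L)=\frac1n\int_{S^{n-1}}h_L\,dS_K .$$

It is monotone under inclusion in each argument, and $V(K,K)=|K|$. For a polytope $P$ with facets $F_i$ and outer unit normals $u_i$, the definition reads $nV(P,L)=\sum_i h_L(u_i)\operatorname{vol}_{n-1}(F_i)$. See [8, §5.1].

We use the Brunn–Minkowski inequality and Minkowski's inequality [8, Theorems 7.1.1 and 7.2.1]:

$$|K+L|^{1/n}\ge|K|^{1/n}+|L|^{1/n},\tag{1}$$

$$V(K,L)^n\ge|K|^{n-1}|L|.\tag{2}$$

Equality holds in (2) only if $K$ and $L$ are homothetic.

If $L=-L$, then $h_L$ is even, so the definition of $\nabla K$ gives

$$V(K,L)=V(\nabla K,L).\qquad\text{In particular,}\quad V(K,\nabla K)=|\nabla K|.\tag{3}$$

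## 2. Proof of Theorem 1

The *erosion*, or inner parallel body, of $K$ by $B$ is the compact convex set

$$K\ominus B=\{x: x+B\subseteq K\}.$$

The following estimate belongs to the classical theory of inner parallel bodies; see [4], [6] and [8, §7.5] for that theory, and [5] for a recent application. We include a proof by the familiar device of covering a boundary layer with prisms.

**Lemma.** *If $K$ and $B$ are convex bodies and $0\in B$, then $|K\ominus B|\ge|K|-nV(K,B)$.*

*Proof.* Let $P\subseteq K$ be an $n$-dimensional polytope with facets $F_i$ and outer unit normals $u_i$. Choose $y_i\in B$ with $\langle y_i,u_i\rangle=h_B(u_i)$.

Let $x\in P\setminus(K\ominus B)$. There is a largest $\tau\in[0,1)$ with $x+\tau B\subseteq P$, that is, with

$$\langle x+\tau y_i,u_i\rangle\le h_P(u_i)\quad\text{for all } i.$$

By maximality, equality holds for some $i$, and then $x+\tau y_i\in F_i$. So $P\setminus(K\ominus B)$ is covered by the prisms $F_i+[0,-y_i]$, which have volumes $h_B(u_i)\operatorname{vol}_{n-1}(F_i)$. Therefore

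$$|P|-|K\ominus B|\le nV(P,B)\le nV(K,B).$$

Now let $|P|$ tend to $|K|$. ∎

Let $K$ be any convex body. Since $m$ and $b$ are invariant under dilations and translations, we may assume that $|K|=1$ and that $L=K\cap-K$ has volume $m(K)$.

**Step 1: the inequality of [2].** By (2), (3) and the inclusion $L\subseteq K$,

$$m(K)\,b(K)^{n-1}\le V(\nabla K,L)^n=V(K,L)^n\le 1.\tag{4}$$

In particular $M_n<\infty$ and $m_nM_n^{n-1}\le1$.

**Step 2: erode, then add back.** Let $0<s<1$ and put

$$B=\frac{1-s^n}{n\,b(K)}\,\nabla K .$$

By (3), $nV(K,B)=1-s^n$, so the Lemma gives $|K\ominus B|\ge s^n$. Thus $K\ominus B$ is a convex body. By the definition of $m_n$, it contains a symmetric convex body $C$ with $|C|\ge m_ns^n$.

The sum $C+B$ is symmetric and is contained in $K$. Hence (1) gives $m(K)^{1/n}\ge|C|^{1/n}+|B|^{1/n}$, and so

$$\boxed{\;m(K)^{1/n}-s\,m_n^{1/n}\ \ge\ \frac{1-s^n}{n}\;b(K)^{-(n-1)/n}\;}\qquad(0<s<1).\tag{5}$$

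**Step 3: conclusion.**

*Part 1.* Inequality (5) remains true with $b(K)$ replaced by $M_n$. Taking the infimum over $K$ then gives

$$(1-s)\,m_n^{1/n}\ge\frac{1-s^n}{n}\,M_n^{-(n-1)/n}.$$

Divide by $1-s$ and let $s\to1$. This gives $m_nM_n^{n-1}\ge1$, and Step 1 gives the reverse inequality.

*Part 2.* Suppose $m(K)=m_n$. Dividing (5) by $1-s$ and letting $s\to1$ gives $m_n\,b(K)^{n-1}\ge1$, so $b(K)=M_n$ by Part 1. Conversely, if $b(K)=M_n$, then (4) gives $m(K)\le M_n^{-(n-1)}=m_n$.

*Part 3.* For such a body, equality holds throughout (4). By the equality case of (2), $L$ and $\nabla K$ are homothetic. Both are symmetric about the origin, so $L=\lambda\nabla K$ for some $\lambda>0$. Finally, $1=V(\nabla K,L)=\lambda M_n$, so $\lambda=1/M_n=m_n^{1/(n-1)}$. The resulting identity is preserved under dilations of $K$, so it also holds when $|K|\ne1$. ∎

## 3. Proof of Theorem 2

Put $\rho=M_n/b(K)$. There is nothing to prove if $\rho=1$, so assume $\rho>1$. Divide (5) by $m_n^{1/n}=M_n^{-(n-1)/n}$ and choose $s=\rho^{-1/n}$. This gives

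$$
\Big(\frac{m(K)}{m_n}\Big)^{1/n}\ge s+\frac{1-s^n}{n}\,\rho^{(n-1)/n}
=\rho^{-1/n}\Big(1+\frac{\rho-1}{n}\Big).
$$

Raise this to the $n$th power and keep the first three terms of the binomial expansion:

$$
1+\varepsilon\ \ge\ \frac1\rho\Big(1+\frac{\rho-1}{n}\Big)^n
\ \ge\ 1+\frac{n-1}{2n}\cdot\frac{(\rho-1)^2}{\rho}
\ \ge\ 1+\frac14\Big(1-\frac1\rho\Big)^2 .
$$

Hence $b(K)/M_n=1/\rho\ge1-2\sqrt\varepsilon$. ∎

**Remark.** Step 2 applies the definition of $m_n$ only to erosions of $K$. An erosion of a polytope is obtained by translating its defining half-spaces. Therefore both theorems hold, with the same proofs, in the class of polytopes with at most $N$ facets ($N\ge n+1$), when $m_n$ and $M_n$ are replaced by the infimum and supremum over that class. The equivalence within this class was also noted in [7].
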